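\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathcal S}
\newcommand{\Cx}{\mathcal C}
\newcommand{\Rx}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Zp}{\mathbb Z_{\ge 0}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{Sharp molecularity thresholds for positive recurrence of stochastically modeled endotactic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The endotactic condition is a geometric criterion from the stability theory of deterministic mass-action systems, and it is much weaker than weak reversibility. We determine the molecularities for which it stabilizes the stochastic model for all rate constants. If every species has an out-flow, then every endotactic network whose reactions consume at most three molecules is exponentially ergodic, with a mixing time logarithmic in the initial state. With in-flows instead of out-flows, exponential ergodicity holds up to two molecules. With no flows at all, explosion is impossible up to three molecules. Each bound is optimal, and without flows even a binary strongly endotactic network can escape to infinity. For arbitrary molecularity we give a finite criterion for positive recurrence that contains the recently proved Positive Recurrence Conjecture as a special case. The main tool is a maximum principle for occupation measures.
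\end{abstract}

\section{Introduction}

A reaction network has two standard dynamical models: a system of differential equations for concentrations, and a continuous-time Markov chain for molecule counts. Rate constants are rarely known, so one looks for properties of the network that force good behavior whatever their values. For the Markov chain we use the notion of good behavior studied by Anderson and Kim \cite{AK}. We call the model \emph{stable} if it does not explode, its closed irreducible components are positive recurrent, and from any initial state it reaches one of them in finite mean time.

Most of what is known concerns weakly reversible networks. Those of deficiency zero were treated in \cite{ACK10}. Anderson and Kim \cite{AK} treated binary ones with a single linkage class and all in-flows and out-flows, and conjectured that weak reversibility alone suffices. After further cases were settled \cite{ACK20,AACLM}, the conjecture was proved by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}.

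In the deterministic theory the natural class is larger. It consists of the \emph{endotactic} networks of Craciun, Nazarov and Pantea \cite{CNP}, whose reactions, roughly speaking, point inward. These are permanent when there are two species \cite{CNP}, and the strongly endotactic ones are permanent in every dimension \cite{GMS}. How much of this survives in the stochastic model has been unclear. There are strongly endotactic networks whose chains are transient or explosive \cite{ACKN,AM}; the two examples in \cite{ACKN} have reactions that consume eight and ten molecules. In the other direction, binary strongly endotactic networks with flows are positive recurrent \cite[Section 7]{ACKN}. Xu proved that endotactic networks of first order are exponentially ergodic \cite{Xu1} and that those of second order do not explode \cite{Xu2}, and he asked for the least order at which an endotactic network can explode \cite{Xu2}. Criteria for bimolecular networks with two species are given in \cite{AL}.

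In this paper we close the gap between these positive and negative results. The \emph{order}, or molecularity, of a network is the largest number of molecules consumed by one reaction. For endotactic networks with any number of species and linkage classes, the picture is as follows.
\begin{center}
\begin{tabular}{llcc}
\hline
Further hypothesis & Conclusion, for all rate constants & True up to order & False at order\\
\hline
none & stable & 1 \ (\cite{Xu1}) & 2\\
all in-flows & stable & 2 & 3\\
all out-flows & stable & 3 & 4\\
none & non-explosive & 3 & 4\\
\hline
\end{tabular}
\end{center}
The third line is our main result. Elementary reactions involve at most three molecules, and out-flows model degradation or dilution. So for open systems of elementary reactions, the deterministic criterion is also a stochastic one. In this case we obtain a logarithmic mixing time as well, as was done in \cite{AKmix} for the single linkage class networks of \cite{AK}. The fourth line answers Xu's question. For networks of any order we prove positive recurrence under a discrete version of the endotactic condition. All weakly reversible networks satisfy it, so the recurrence theorem of \cite{CC,PDZL} is a special case.

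The proofs work with occupation measures. If such a measure has too much mass far away, we tilt it by the exponential of a linear function, chosen so that the tilted measure concentrates where the logarithms of the counts are proportional to the slope of that function. The forward equation then says that the reactions which raise the function keep up with those which lower it, and the endotactic condition says that they cannot. The number three enters because, up to order three, a reaction that outruns the out-flows consumes at most one molecule of a scarce species.

Comparing reaction rates along escaping sequences is the tier method of \cite{And11,AK}. The idea of matching slopes to logarithmic positions, one scale at a time, comes from the affine approximation used in \cite{OAI} for the deterministic model and adapted in \cite{CC,PDZL}. Our Lemma \ref{lem:expose} is a dual form of it, with a direct proof. The papers \cite{CC,PDZL} also use Dickson's lemma and a monotone correction for the scarce species. The function $\nu$ in Theorem \ref{thm:mp2} plays the same role, but is read off from the measure instead of being built from reaction paths.

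Section \ref{sec:model} sets up the model and states the results. Section \ref{sec:prelim} contains preliminaries on occupation measures and tiers, and Section \ref{sec:mp} proves the maximum principle. Section \ref{sec:proofs} derives the main theorems and gives the examples showing that they are sharp. Section \ref{sec:disc} is a short discussion.

\section{Mathematical model and a statement of the main results}\label{sec:model}

\subsection{Reaction networks}

For $x\in\Zp^d$ we write $|x|=x_1+\dots+x_d$, and $x_J$ for the restriction of $x$ to a set $J$ of coordinates. Inequalities between vectors are coordinatewise.

\begin{defn}
A \textbf{reaction network} $(\Sp,\Cx,\Rx)$ consists of species $\Sp=\{S_1,\dots,S_d\}$, a finite set of complexes $\Cx\subset\Zp^d$, and a finite set $\Rx$ of reactions $y\to y'$ between distinct complexes. We identify $y$ with $\sum_i y_iS_i$ and write $\emptyset$ for the zero complex. The complex $y$ is the \textbf{source} of $y\to y'$, and $y'$ is its \textbf{product}. The \textbf{order} of the network is the maximum of $|y|$ over its sources. The reactions $\emptyset\to S$ and $S\to\emptyset$ are the \textbf{in-flow} and \textbf{out-flow} of $S$. The network is \textbf{weakly reversible} if every reaction lies on a directed cycle of reactions.
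\end{defn}

Note that the order puts no restriction on the products.

\begin{defn}
Let $h$ be a real function on the complexes. The \textbf{level} of $y\to y'$ is $h(y)$. The reaction \textbf{ascends} if $h(y')>h(y)$ and \textbf{descends} if $h(y')<h(y)$. The network is \textbf{$h$-endotactic} if for each ascending reaction there is a descending reaction of strictly higher level. When $h(y)=w\cdot y$ with $w\in\R^d$, we say \textbf{$w$-endotactic}. The network is
\begin{enumerate}
\item \textbf{endotactic} if it is $w$-endotactic for every $w$;
\item \textbf{endotactic at infinity} if it is $w$-endotactic for every $w$ with a positive coordinate;
\item \textbf{strongly endotactic} if it is endotactic and, for each $w$ not orthogonal to all the vectors $y'-y$, some reaction of maximal level descends.
\end{enumerate}
\end{defn}

The first and third notions are those of \cite{CNP,GMS}. A union of $h$-endotactic networks is $h$-endotactic. A weakly reversible network is $h$-endotactic for every $h$: if $y\to y'$ ascends, take the first descending reaction on a directed path from $y'$ to $y$.

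\begin{example}\label{ex:run}
Consider the network of order three
\[
C\rightleftharpoons A+B\to A+2B\to A\rightleftharpoons 2C .
\]
If $w_B\ne0$, one of the two irreversible reactions ascends, and the other descends and has the higher level. If $w_B=0$, neither ascends. So the network is endotactic. It is not weakly reversible, and the vector $(w_A,w_B,w_C)=(2,-1,1)$ shows that it is not strongly endotactic.\hfill$\triangle$
\end{example}

Our result for arbitrary order uses functions $h$ that may be nonlinear in some species.

\begin{defn}\label{def:disc}
A \textbf{height function} has the form $h(y)=r\cdot y+\nu(y_J)$, where $r\in\R^d_{\ge0}$ is nonzero, $J=\{j:r_j=0\}$, and $\nu:\Zp^J\to\R$ is nonincreasing in each coordinate. A network is \textbf{discretely endotactic} if it is $h$-endotactic for every height function $h$.
\end{defn}

Only the values of $h$ on $\Cx$ matter, so this condition can be checked by finitely many linear programs.

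\subsection{The stochastic model}

Each reaction has a rate constant $\kappa_{y\to y'}>0$. Under stochastic mass-action kinetics the counts form the minimal Markov chain $X$ on $\Zp^d$ with generator
\[
\A g(x)=\sum_{y\to y'\in\Rx}\kappa_{y\to y'}\lambda_y(x)\big(g(x+y'-y)-g(x)\big),\qquad
\lambda_y(x)=\one_{\{x\ge y\}}\prod_{i=1}^d\frac{x_i!}{(x_i-y_i)!}.
\]
We write $P^t$ for its transition function, and we count absorbing states as positive recurrent.

\subsection{Statement of main results}

\begin{thm}\label{thm:out}
Take an endotactic network of order at most three. Add to it the out-flow of every species, and any finite set of reactions with source $\emptyset$. For every choice of rate constants the resulting model is stable. It has a unique stationary distribution $\pi$, and $\sum_x\pi(x)e^{\theta|x|}<\infty$ for all $\theta>0$. Moreover, there are $C,\eta>0$ such that
\[
\|P^t(x,\cdot)-\pi\|_{TV}\le C(1+|x|)^Ce^{-\eta t}\qquad\text{for all }x\in\Zp^d,\ t\ge0.
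\]
\end{thm}

\begin{thm}\label{thm:in}
Suppose that an endotactic network of order at most two contains the in-flow of every species. Then the conclusions of Theorem \ref{thm:out} hold for it, with $e^{C|x|}$ in place of $(1+|x|)^C$.
\end{thm}

\begin{thm}\label{thm:expl}
If a network of order at most three is endotactic at infinity, then its model is non-explosive for all rate constants and all initial states.
\end{thm}

None of these bounds on the order can be raised.

\begin{thm}\label{thm:sharp}
Each of the following exists.
\begin{enumerate}[label=(\roman*)]
\item A strongly endotactic network, with at most two molecules in each complex, whose model is not stable for any rate constants.
\item An endotactic network of order three, with all in-flows, whose model is irreducible and transient for some rate constants.
\item A strongly endotactic network of order four on two species, with all in-flows and out-flows, whose model is irreducible and transient for some rate constants.
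\item An endotactic network of order four, with all in-flows and out-flows, whose model is explosive for all rate constants.
\end{enumerate}
\end{thm}

Our last result has no restriction on the order.

\begin{thm}\label{thm:disc}
Let a network be discretely endotactic, with arbitrary rate constants. On each closed irreducible component the chain is non-explosive and positive recurrent, and its stationary distribution has all exponential moments.
\end{thm}

\section{Mathematical preliminaries: occupation measures and tiers}\label{sec:prelim}

Let $q:\Zp^d\to\R$ and $a\in\Zp^d$. Let $\sigma_D$ be the exit time of $X$ from a finite set $D$, and let $\tau\le\sigma_D$ be a bounded stopping time. The weighted occupation measure
\begin{equation}\label{eq:occ}
\mu(x)=\E_a\int_0^\tau e^{\int_0^sq(X_u)du}\,\one_{\{X_s=x\}}\,ds
\end{equation}
satisfies, by Dynkin's formula,
\begin{equation}\label{eq:dynkin}
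\sum_x\mu(x)\big(\A g(x)+q(x)g(x)\big)=\E_a\Big[e^{\int_0^\tau q(X_u)du}g(X_\tau)\Big]-g(a)
\end{equation}
for every function $g$. It is therefore a measure of the following kind.

\begin{defn}
A \textbf{$(q,a)$-measure} is a finitely supported $\mu:\Zp^d\to\R_{\ge0}$ such that
\begin{equation}\label{eq:qa}
\sum_x\mu(x)\big(\A g(x)+q(x)g(x)\big)\ge-g(a)\qquad\text{for all }g\ge0.
\end{equation}
\end{defn}

If $q\ge0$, then every $(0,a)$-measure is a $(q,a)$-measure. Let $\tau_M=\inf\{t\ge 0:|X_t|\le M\}$. The next lemma is standard.

\begin{lem}\label{lem:harris}
Suppose that $X$ is non-explosive and that some state $o$ can be reached from every state. Suppose also that, for some $c,R>0$, the function $W(x)=\E_xe^{c\tau_R}$ is finite everywhere. Then the model is stable, it has a unique stationary distribution $\pi$, and $\|P^t(x,\cdot)-\pi\|_{TV}\le CW(x)e^{-\eta t}$ for some $C,\eta>0$.
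\end{lem}

\begin{proof}
We use Harris' theorem in the form of \cite{HM}. Let a Markov kernel $P$ satisfy $PW\le\gamma W+K$ with $\gamma<1$, and let the measures $P(x,\cdot)$ with $W(x)\le L$ dominate a common nonzero measure, for some $L>2K/(1-\gamma)$. Then $P$ has a unique invariant law $\pi$, and $\|P^k(x,\cdot)-\pi\|_{TV}\le C(1+W(x))\rho^k$ for some $\rho<1$.

Conditioning on the first jump gives $\A W=-cW$ on $\{|x|>R\}$. Hence $\A W\le-cW+b$ everywhere for some $b>0$. By \eqref{eq:dynkin} and Fatou's lemma, $P^tW\le e^{-ct}W+b/c$. Fix $L>2b/(c(1-e^{-c}))$ and $t_0>0$ with $Le^{-ct_0}\le1/2$. If $W(x)\le L$, then $\Prob_x(\tau_R\le t_0)\ge1/2$, and so
\[
P^{t_0+1}(x,o)\ge\tfrac12\min\{P^s(z,o):|z|\le R,\ 1\le s\le t_0+1\}>0.
\]
Thus Harris' theorem applies to $P^{t_0+1}$. Its invariant law is stationary for $X$ by uniqueness, and the bound extends to all $t$ because the distance to $\pi$ is nonincreasing.

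The set $\Gamma$ of states reachable from $o$ is the only closed irreducible component. It carries $\pi$, so it is positive recurrent. Finally, $\Prob_x(X_t\notin\Gamma)\le CW(x)e^{-\eta t}$ is integrable in $t$.
\end{proof}

We turn to tiers. To avoid passing repeatedly to subsequences, we fix a nonprincipal ultrafilter on the positive integers. All limits in $n$ are taken along it, and ``for large $n$'' means for a set of $n$ belonging to it. Given a scale $N_n\to\infty$, the \textbf{degree} of a sequence $b_n\ge0$ is
\[
\deg b=\lim_n\frac{\log b_n}{\log N_n}\in[-\infty,\infty].
\]
The degree is monotone and is unchanged by positive constant factors. The degree of a finite sum is the largest degree of its terms. We often omit the index $n$ inside $\deg$.

Let $\Omega_n$ be nonempty subsets of $\{x\in\Zp^d:N_n/2\le|x|\le2N_n\}$, and let $u_n:\Omega_n\to\R$ be arbitrary functions. For $r\in[0,1]^d$ and a sequence $x=(x_n)$ with $x_n\in\Omega_n$, put
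\[
M_n(r)=\max_{z\in\Omega_n}\big(u_n(z)+r\cdot z\big),\qquad
\gamma_r(x)_n=M_n(r)-u_n(x_n)-r\cdot x_n,\qquad
\alpha_i(x)=\deg(1+x_{n,i}).
\]
The vector $\alpha(x)\in[0,1]^d$ records the tiers of the species along $x$, and at least one of its coordinates is $1$. The following lemma finds a slope $r$ that equals the tier vector of each of its own near-maximizers. We write $\vec1=(1,\dots,1)$.

\begin{lem}\label{lem:expose}
There is an $r\in[0,1]^d$ with $\max_ir_i=1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\deg\big(M(\vec1)-M(r)\big)<1$, and
\item every sequence $x$ with $\deg\gamma_r(x)\le0$ satisfies $\alpha(x)=r$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r'\le r$ and every sequence $x$,
\begin{equation}\label{eq:four}
\big(M(r)-M(r')\big)+\gamma_{r'}(x)=\gamma_r(x)+(r-r')\cdot x,
\end{equation}
and all four terms are nonnegative. Call a pair $(r,\rho)$ \emph{good} if $\rho\ge0$, $r\in[\rho,1]^d$, and
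\[
\deg\gamma_r(x)\le\rho\quad\Longrightarrow\quad\max\{\alpha_i(x),\rho\}=r_i\ \text{ for all }i.
\]
The pair $(\vec1,1)$ is good, and (ii) says that $(r,0)$ is good. We call $i$ \emph{frozen} in $(r,\rho)$ if $r_i>\rho$.

\medskip\noindent\textbf{Step 1: lowering $\rho$.} Let $(r,\rho)$ be good with $\rho>0$, and let $J$ be its set of unfrozen coordinates. There are sequences with $\deg\gamma_r(x)<\rho$, for instance the maximizers. Among them choose $x^*$ for which the set
\[
I^*=\{j\in J:\alpha_j(x^*)=\rho\}
\]
is as small as possible. By goodness, $\alpha_j(x^*)<\rho$ for $j\in J\setminus I^*$. Choose $\rho'\in[0,\rho)$ at least as large as these numbers and as $\deg\gamma_r(x^*)$. Obtain $r'$ from $r$ by lowering the coordinates in $J\setminus I^*$ to $\rho'$. We claim that $(r',\rho')$ is good.

Applying \eqref{eq:four} to $x^*$ gives $\deg(M(r)-M(r'))\le\rho'$. If $\deg\gamma_{r'}(x)\le\rho'$, then both terms on the right of \eqref{eq:four} have degree at most $\rho'$. Hence $\alpha_j(x)\le\rho'$ for $j\in J\setminus I^*$, and $\deg\gamma_r(x)<\rho$. The second fact gives $\alpha_i(x)=r_i$ for $i\notin J$. Also $\{j\in J:\alpha_j(x)=\rho\}\subseteq I^*$, and the two sets are equal by minimality. This proves the claim. The new pair keeps the old frozen coordinates and their values, and it freezes $I^*$ in addition.

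\medskip\noindent\textbf{Step 2: limits.} Let $(r^k,\rho_k)$ be good pairs that have the same frozen set $F$ and the same frozen values, with $\rho_k\downarrow\rho$. We claim that the limit $(r,\rho)$ is good. Let $x^k$ be a sequence of maximizers for $r^k$. By \eqref{eq:four},
\[
M(r^k)-M(r)\le(r^k-r)\cdot x^k .
\]
The right side has degree at most $\rho_k$, since it involves only coordinates outside $F$. Now suppose $\deg\gamma_r(x)\le\rho$. Then $\gamma_{r^k}(x)\le M(r^k)-M(r)+\gamma_r(x)$ has degree at most $\rho_k$. So $\alpha_i(x)=r_i$ on $F$, and $\alpha_j(x)\le\rho_k$ off $F$ for every $k$. This proves the claim.

\medskip\noindent\textbf{Step 3: conclusion.} Apply Step 1 to $(\vec1,1)$, and call the resulting sequence and set $x^0$ and $I^0$. The set $I^0$ is nonempty because $|x^0_n|\ge N_n/2$. Among the good pairs with $\rho<1$ and $r_i=1$ on $I^0$, choose one with the most frozen coordinates. Keeping these coordinates and their values, make $\rho$ as small as possible, which Step 2 allows. If $\rho>0$, Step 1 would either freeze a further coordinate or lower $\rho$ without doing so, and both are excluded. Hence $\rho=0$ and (ii) holds. Finally, \eqref{eq:four} gives $M(\vec1)-M(r)\le\gamma_{\vec1}(x^0)+(\vec1-r)\cdot x^0$, which has degree less than $1$ because $r_i=1$ on $I^0$.
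\end{proof}

\section{A maximum principle for occupation measures}\label{sec:mp}

For $\theta>0$ let
\[
\Theta(s)=\theta\int_0^s\Big(2-\frac1{\log(e+u)}\Big)du .
\]
Then $\theta\le\Theta'\le2\theta$, and $\Theta''(s)=\theta/\big((e+s)\log^2(e+s)\big)$ is positive and decreasing.

\begin{defn}
The \textbf{maximum principle} holds for $(q,\theta)$ on a set $\Gamma\subseteq\Zp^d$ if there is an $R\ge1$ with the following property. For every $a$, every $(q,a)$-measure $\mu$ supported in $\Gamma$, and every $x$,
\begin{equation}\label{eq:mp}
\mu(x)e^{\Theta(|x|)}\le\max\Big\{e^{2\Theta(|a|)},\ \max_{|z|\le R}\mu(z)e^{\Theta(|z|)}\Big\}.
\end{equation}
\end{defn}

We first describe what a failure of this principle looks like, for an arbitrary network. Below, $\xi$ is a random state with law $\Q_n$, and $\E_n$ is the corresponding expectation.

\begin{prop}\label{prop:witness}
Suppose that the maximum principle fails for $(q,\theta)$ on $\Gamma$. Then there are a scale $N_n\to\infty$, numbers $t_n\in[\theta,2\theta]$, finitely supported probability measures $\Q_n$ on $\Gamma$, and a vector $r\in[0,1]^d$ with $\max_ir_i=1$, for which the following hold with $J=\{j:r_j=0\}$.
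\begin{enumerate}[label=(\alph*)]
\item Let $T_{n,\delta}=\{x:N_n^{r_i-\delta}\le1+x_i\le N_n^{r_i+\delta}\text{ for all }i\}$. For all $\delta>0$ and $k\ge0$,
\[
\deg\E_n\big[(1+|\xi|)^k\one_{\{\xi\notin T_{n,\delta}\}}\big]=-\infty .
\]
\item For every $y\in\Zp^d$ and all functions $\phi_n:\Zp^J\to[0,1]$,
\[
\deg\E_n\big[\phi_n(\xi_J)\lambda_y(\xi)\big]=r\cdot y+\deg\E_n\big[\phi_n(\xi_J)\one_{\{\xi_J\ge y_J\}}\big].
\]
\item Given $\psi:\Zp^J\to(-\infty,0]$, put $h(x)=r\cdot x+\psi(x_J)$ and
\[
G_n^\pm=\sum_{y\to y'\in\Rx}\kappa_{y\to y'}\,\E_n\Big[e^{t_n\psi(\xi_J)}\lambda_y(\xi)\big(e^{t_n(h(\xi+y'-y)-h(\xi))}-1\big)^\pm\Big],
\]
where $(\cdot)^\pm$ are the positive and negative parts. Then, with $\deg\varepsilon=-\infty$,
\begin{equation}\label{eq:flux}
G_n^-\le G_n^++\E_n\big[e^{t_n\psi(\xi_J)}q(\xi)\big]+\varepsilon_n .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Since \eqref{eq:mp} fails with $R=n$, there is a $(q,a_n)$-measure $\mu_n$ on $\Gamma$ for which the maximum $K_n$ of $\mu_n(x)e^{\Theta(|x|)}$ exceeds $e^{2\Theta(|a_n|)}$ and is attained at a state of norm $N_n>n$. Put
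\[
t_n=\Theta'(N_n),\quad H_n=\log K_n-\Theta(N_n)+t_nN_n,\quad B_n(s)=\Theta(s)-\Theta(N_n)-t_n(s-N_n).
\]
The function $B_n$ is convex and nonnegative, and it vanishes at $N_n$. At $N_n/2$ and $2N_n$ it is at least $\Theta''(2N_n)N_n^2/8$. So there is a $c>0$ such that, for large $n$,
\begin{equation}\label{eq:breg}
B_n(s)\ge c\,\frac{N_n+s}{\log^2N_n}\qquad\text{for }s\notin[N_n/2,2N_n].
\end{equation}
By the definition of $K_n$,
\begin{equation}\label{eq:tilt}
\log\mu_n(x)+t_n|x|\le H_n-B_n(|x|)\qquad\text{for all }x,
\end{equation}
with equality at the maximizing state. Since $\log K_n>2\Theta(|a_n|)$, we also have, for large $n$,
\begin{equation}\label{eq:source}
t_n|a_n|\le H_n-\Theta(|a_n|)-B_n(|a_n|)\le H_n-\frac{cN_n}{\log^2N_n}.
\end{equation}
The last step uses \eqref{eq:breg} if $|a_n|<N_n/2$, and $\Theta(s)\ge\theta s$ otherwise.

Apply Lemma \ref{lem:expose} with $\Omega_n=\{x:\mu_n(x)>0,\ N_n/2\le|x|\le2N_n\}$ and $u_n=t_n^{-1}\log\mu_n$. With the resulting $r$, define
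\[
\Q_n(x)=Z_n^{-1}\mu_n(x)e^{t_nr\cdot x},
\]
where $Z_n$ is the normalizing constant. We have $t_nM_n(\vec1)=H_n$. So part (i) of the lemma gives a $\beta<1$ such that, for large $n$,
\begin{equation}\label{eq:Z}
Z_n\ge e^{t_nM_n(r)}\ge\exp\big(H_n-N_n^\beta\big).
\end{equation}

(a) For $x\notin\Omega_n$, the bounds \eqref{eq:breg}, \eqref{eq:tilt} and \eqref{eq:Z} give
\[
\Q_n(x)\le\exp\big(N_n^\beta-c(N_n+|x|)/\log^2N_n\big).
\]
These states therefore contribute a sum of degree $-\infty$. If $\Omega_n\setminus T_{n,\delta}$ is nonempty for large $n$, let $x_n$ be its most likely point. Then $\alpha(x)\ne r$, so $\deg\gamma_r(x)>0$ by part (ii) of the lemma. Hence $\Q_n(x_n)\le e^{-t_n\gamma_r(x)_n}$ has degree $-\infty$. As $\Omega_n$ has at most $(2N_n+1)^d$ points, each of norm at most $2N_n$, part (a) follows.

(b) Let $\delta$ be smaller than every positive $r_i$. For large $n$ and $x\in T_{n,\delta}$,
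\[
2^{-|y|}N_n^{r\cdot y-|y|\delta}\,\one_{\{x_J\ge y_J\}}\le\lambda_y(x)\le N_n^{r\cdot y+|y|\delta}\,\one_{\{x_J\ge y_J\}}.
\]
By (a), the complement of $T_{n,\delta}$ affects neither degree in (b). Now let $\delta\to0$.

(c) Take $g=e^{t_nh}$ in \eqref{eq:qa} and divide by $Z_n$. Since $g(a_n)\le e^{t_n|a_n|}$, we get \eqref{eq:flux} with $\varepsilon_n=e^{t_n|a_n|}/Z_n$. This has degree $-\infty$ by \eqref{eq:source} and \eqref{eq:Z}.
\end{proof}

The species in $J$ are the scarce ones, and it remains to choose $\psi$ on them. For networks of low order a linear function works.

\begin{thm}\label{thm:mp1}
Let the network be endotactic at infinity, and let $\theta>0$. The maximum principle holds for $(q,\theta)$ on $\Zp^d$ in each of the following cases.
\begin{enumerate}
\item The order is at most three, and $q(x)=-1-|x|$.
\item The order is at most three, all out-flows are present, and $q(x)=c_\theta|x|$, where $c_\theta=\frac12(1-e^{-\theta})\min_i\kappa_{S_i\to\emptyset}$.
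\item The order is at most two, all in-flows are present, and $q(x)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the principle fails, and take the objects of Proposition \ref{prop:witness}. Let $m=3$ in Cases 1 and 2, and $m=2$ in Case 3.

We begin by giving each scarce species a weight that matches its probability of being present. Let $J^-=\{j\in J:\deg\Q_n(\xi_j\ge1)<0\}$. For $p\in[-m,0]^{J^-}$, extended by zero to the other coordinates, define
\[
\Phi_j(p)=\max\Big\{-m,\ \deg\E_n\big[e^{t_np\cdot\xi}\one_{\{\xi_j\ge1\}}\big]\Big\},\qquad j\in J^-.
\]
Then $\Phi$ is an order-preserving map of the complete lattice $[-m,0]^{J^-}$ into itself. By Tarski's theorem \cite{Tarski}, such a map has a fixed point $p$. Put $\phi_n=e^{t_np\cdot\xi}$, which is a function of $\xi_J$ with values in $[0,1]$. It equals $1$ outside an event whose probability has negative degree. Hence $\deg\E_n[\phi_n]=0$, and $\deg\E_n[\phi_n\one_{\{\xi_j\ge1\}}]=0$ for $j\in J\setminus J^-$. Altogether,
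\begin{equation}\label{eq:fixed}
p_j=\max\big\{-m,\ \deg\E_n[\phi_n\one_{\{\xi_j\ge1\}}]\big\}\qquad\text{for every }j\in J.
\end{equation}

Let $w=r+p$, so that $\max_iw_i=1$. For a source $y$ let $\ell(y)=\deg\E_n[\phi_n\lambda_y(\xi)]$. We claim that
\begin{align}
w\cdot y>m-2\quad&\Longrightarrow\quad\ell(y)=w\cdot y,\label{eq:l1}\\
\ell(y)\ge m-2\quad&\Longrightarrow\quad w\cdot y\ge\ell(y).\label{eq:l2}
\end{align}
This follows from Proposition \ref{prop:witness}(b) and \eqref{eq:fixed}, according to the number of scarce molecules in $y$.
\begin{itemize}
\item If $|y_J|=0$, then $\ell(y)=w\cdot y$.
\item If $|y_J|=1$, with $y_j=1$, then $\ell(y)\le w\cdot y$, and equality holds unless $p_j=-m$. In that case $w\cdot y<0\le m-2$.
\item If $|y_J|\ge2$, then $w\cdot y\le r\cdot y\le m-2$, so \eqref{eq:l1} is vacuous. Moreover $\ell(y)\le r\cdot y+p_j$ for each $j\in J$ with $y_j\ge1$. So $\ell(y)\ge m-2$ forces all these $p_j$ to vanish, and then $w\cdot y=r\cdot y\ge\ell(y)$.
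\end{itemize}

Now use Proposition \ref{prop:witness}(c) with $\psi(x_J)=p\cdot x$, so that $h(x)=w\cdot x$. Since $t_n\in[\theta,2\theta]$, the degree of $G^+$ is the maximum of $\ell(y)$ over the ascending reactions, and that of $G^-$ is the maximum over the descending ones. Consider an ascending reaction with $\ell(y)\ge m-2$. The network is $w$-endotactic, so by \eqref{eq:l2} there is a descending reaction whose source $\tilde y$ satisfies $w\cdot\tilde y>\ell(y)$. By \eqref{eq:l1}, $\ell(\tilde y)=w\cdot\tilde y>\ell(y)$. We conclude that
\begin{equation}\label{eq:key}
\deg G^+<\max\{m-2,\ \deg G^-\}.
\end{equation}
We also note that $\deg\E_n[\phi_n\xi_i]\le r_i$ for every $i$, with equality when $r_i>0$.

\medskip\noindent\textbf{Case 1.} Here \eqref{eq:flux} reads $G_n^-+\E_n[\phi_n(1+|\xi|)]\le G_n^++\varepsilon_n$. The left side has degree $\max\{1,\deg G^-\}$, which contradicts \eqref{eq:key}.

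\medskip\noindent\textbf{Case 2.} The out-flows of the species with $r_i=1$ descend, and they give
\[
G_n^-\ge2c_\theta\sum_{i:\,r_i=1}\E_n[\phi_n\xi_i].
\]
In particular $\deg G^-\ge1$, and \eqref{eq:flux} yields
\[
\tfrac12G_n^-\le G_n^++c_\theta\sum_{i:\,r_i<1}\E_n[\phi_n\xi_i]+\varepsilon_n .
\]
Using \eqref{eq:key}, each term on the right has smaller degree than $G^-$. This is impossible.

\medskip\noindent\textbf{Case 3.} The in-flow of a species with $r_i=1$ ascends, and $\ell(\emptyset)=0$. So $\deg G^+\ge0$, and \eqref{eq:key} gives $\deg G^->\deg G^+\ge0$. This contradicts $G_n^-\le G_n^++1+\varepsilon_n$.
\end{proof}

At higher orders a fast reaction can need several scarce molecules at once, and $\psi$ has to record their joint presence. We use Dickson's lemma, which says that every subset of $\Zp^J$ has finitely many minimal elements, and that each of its points dominates one of them.

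\begin{thm}\label{thm:mp2}
Let the network be discretely endotactic, and let $\Gamma$ be a closed irreducible component. Then the maximum principle holds for $(0,\theta)$ on $\Gamma$, for every $\theta>0$.
\end{thm}

\begin{proof}
Suppose not, and take the objects of Proposition \ref{prop:witness}. Let $m$ be the order of the network. Define
\[
\bar\nu(v)=\deg\Q_n(\xi_J\ge v)\in[-\infty,0],\qquad v\in\Zp^J .
\]
This function is nonincreasing. For real $b$, Dickson's lemma shows that $\{\bar\nu<b\}$ is a finite union of sets $\{v'\ge v\}$ with $\bar\nu(v)<b$. Therefore
\begin{equation}\label{eq:upset}
\deg\Q_n\big(\bar\nu(\xi_J)<b\big)<b .
\end{equation}
By \eqref{eq:upset} with $b=0$ and Proposition \ref{prop:witness}(a), the function $\bar h(x)=r\cdot x+\bar\nu(x_J)$ is unbounded above on $\Gamma$. Since $\Gamma$ is irreducible, there is a transition $x\to x'$ in $\Gamma$ with $\bar h(x')<\bar h(x)$.

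For $L>0$ let $\nu=\max\{\bar\nu,-L\}$. For each $z\in\Zp^J$, the function $h_z(y)=r\cdot y+\nu(z+y_J)$ is a height function. A \emph{move} is a pair $(z,y\to y')$. Its level is $h_z(y)$, and it ascends or descends if the reaction does so for $h_z$. If $L$ is large enough, the transition $x\to x'$, made by a reaction $y\to y'$, gives a descending move $(x_J-y_J,y\to y')$ of level greater than $m-L$. Fix such an $L$, and use Proposition \ref{prop:witness}(c) with $\psi=\nu$. The factors $e^{t_n\psi}$ are bounded above and away from zero, and the increments of $h$ along reactions are bounded.

We first bound $G^+$. For each reaction, consider the minimal $z$ for which $(z,y\to y')$ ascends. This gives finitely many moves in all. Let $\ell^+$ be the largest of their levels, with $\ell^+=-\infty$ if there are none. A reaction can raise $h$ at $\xi$ only if $\xi_J\ge z+y_J$ for one of its minimal $z$. Proposition \ref{prop:witness}(b) and $\bar\nu\le\nu$ then give $\deg G^+\le\ell^+$.

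The network is $h_z$-endotactic for every $z$, so some descending move has level greater than $\ell^+$. Comparing it with the move found above, we obtain a descending move $(z,y\to y')$ of level $\ell>\max\{\ell^+,m-L\}$. Put $b=\nu(z+y_J)$. Since $r\cdot y\le m$, we have $b>-L$, and so $b=\bar\nu(z+y_J)$. By \eqref{eq:upset}, the event
\[
E=\{\xi_J\ge z+y_J,\ \bar\nu(\xi_J)=b\}
\]
has probability of degree $b$. On $E$, the monotonicity of $\nu$ gives
\[
h(\xi+y'-y)-h(\xi)\le r\cdot(y'-y)+\nu(z+y'_J)-b=h_z(y')-h_z(y)<0 .
\]
Hence $\deg G^-\ge\deg\E_n[\one_E\lambda_y(\xi)]=r\cdot y+b=\ell>\deg G^+$. This contradicts \eqref{eq:flux}.
\end{proof}

\section{Network structures that guarantee positive recurrence}\label{sec:proofs}

\subsection{Networks of order at most three}

We start with non-explosion, which is needed for the other two theorems.

\begin{proof}[Proof of Theorem \ref{thm:expl}]
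Let $\theta=1$ and $q(x)=-1-|x|$. Fix $a$, let $D=\{|x|\le M\}$ with $M\ge|a|$, and let $\mu$ be the measure \eqref{eq:occ} with $\tau=\sigma_D\wedge\frac12$. Its total mass is at most $1$. By Case 1 of Theorem \ref{thm:mp1}, $\mu(x)\le C_ae^{-|x|}$ with $C_a$ independent of $M$.

Take $g=\one_{D^c}$ in \eqref{eq:dynkin}. The only states that contribute to the sum are those within one jump of $D^c$, so
\[
e^{-(1+M)/2}\,\Prob_a\big(\sigma_D\le\tfrac12\big)\le\sum_x\mu(x)\A g(x)\le C_a'(1+M)^{d+3}e^{-M}.
\]
Letting $M\to\infty$, we see that there is no explosion by time $1/2$. This holds for every $a$, and the Markov property completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:out} and \ref{thm:in}]
The enlarged network of Theorem \ref{thm:out} is endotactic at infinity. Indeed, if $w_i>0$, then $S_i\to\emptyset$ descends and has positive level, while any added reaction that ascends has level at most $0$. So both models are non-explosive by Theorem \ref{thm:expl}, and Case 2 or Case 3 of Theorem \ref{thm:mp1} applies. Take $\theta=1$, with the corresponding $q\ge0$ and $R$.

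Let $M\ge R$, and let $\mu$ be the measure \eqref{eq:occ} with $D=\{M<|x|\le M'\}$ and $\tau=\sigma_D\wedge T$. It vanishes on $\{|x|\le R\}$, so \eqref{eq:mp} gives $\mu(x)\le e^{4|a|-|x|}$. Take $g=1$ in \eqref{eq:dynkin} and let $M',T\to\infty$. We obtain
\begin{equation}\label{eq:hit}
\E_a\exp\int_0^{\tau_M}q(X_s)\,ds\le C_0e^{4|a|},
\end{equation}
where $C_0\ge1$ depends on neither $a$ nor $M$.

In Theorem \ref{thm:in} we have $q=1$, so $\E_ae^{\tau_R}\le C_0e^{4|a|}$. In particular $\{|x|\le R\}$ can be reached from every state. From there the in-flows lead to the state $o=\lceil R\rceil\vec1$. Hence Lemma \ref{lem:harris} applies.

In Theorem \ref{thm:out} we have $q(X_s)\ge c_1M$ before time $\tau_M$. For $|a|\le2M$, Jensen's inequality and \eqref{eq:hit} give
\[
\E_ae^{c_1\tau_M}\le\big(\E_ae^{c_1M\tau_M}\big)^{1/M}\le C_0e^8 .
\]
Apply this successively with $M=2^{k-1}R,\dots,2R,R$, where $k=\lceil\log_2(1+|a|)\rceil$. The strong Markov property yields
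\[
\E_ae^{c_1\tau_R}\le(C_0e^8)^k\le C(1+|a|)^C
\]
for some $C$. The out-flows lead from every state to $o=0$, so Lemma \ref{lem:harris} applies again.

It remains to bound the tails of $\pi$. Fix any $\theta>0$, with the corresponding $q\ge0$ and $R$. The unweighted occupation measure from $a$ up to time $\sigma_D\wedge T$ is a $(0,a)$-measure, hence a $(q,a)$-measure, and its mass is at most $T$. Apply \eqref{eq:mp}, let $D\uparrow\Zp^d$, divide by $T$, and let $T\to\infty$. This gives $\pi(x)\le e^{\Theta(R)-\theta|x|}$, and $\theta$ was arbitrary.
\end{proof}

\begin{example}
Add all in-flows and out-flows to the network of Example \ref{ex:run}. By Theorem \ref{thm:out} the model is exponentially ergodic on $\Zp^3$ for all rate constants, and its mixing time from $x$ is $O(\log(2+|x|))$. Example \ref{ex:three} below shows that deleting the single reaction $A\to\emptyset$ can make it transient.\hfill$\triangle$
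\end{example}

\subsection{Networks of arbitrary order}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Finite components need no argument. Let $\Gamma$ be an infinite one, and fix $o\in\Gamma$. For the chain started at $o$, let $\bar\mu(x)$ be the expected time spent at $x$ before the first return to $o$ (or before explosion, if that comes first). It is finite for each $x$, because $o$ can be reached from $x$.

Let $\mu$ be the measure \eqref{eq:occ} with $q=0$, $a=o$, and $\tau$ the minimum of $T$, $\sigma_D$ and the return time. Then $\mu\le\bar\mu$, and $\mu\uparrow\bar\mu$ as $T\to\infty$ and $D\uparrow\Gamma$. By Theorem \ref{thm:mp2}, $\bar\mu(x)\le C_\theta e^{-\theta|x|}$ for every $\theta>0$. The rates are polynomially bounded, so the expected number of jumps before the return is finite. As $\Gamma$ has no absorbing state, the chain returns to $o$ after finitely many jumps, in mean time $\sum_x\bar\mu(x)<\infty$. It is therefore non-explosive and positive recurrent on $\Gamma$, with stationary distribution proportional to $\bar\mu$.
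\end{proof}

The next proposition indicates the reach of Theorem \ref{thm:disc}. Its second class is the double-full class of \cite{AK}.

\begin{prop}
The following networks on $\Sp$, and all unions of them, are discretely endotactic.
\begin{enumerate}
\item Weakly reversible networks.
\item Networks with at most two molecules in each complex, in which every $2S_i$ is a complex and has a directed path to a complex with at most one molecule.
\item Endotactic networks with at most three molecules in each complex, with all out-flows added.
\end{enumerate}
\end{prop}

\begin{proof}
Unions and the first class were handled in Section \ref{sec:model}. Let $h$ be a height function. We may normalize it so that $\nu(0)=0$ and $r_i=\max_kr_k=1$ for some $i$.

In the second class $h\le2$ on all complexes, so ascending reactions have level less than $2$. The given path from $2S_i$ starts at height $2$ and ends at height at most $1$. It therefore contains a descending reaction of level $2$.

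In the third class $S_i\to\emptyset$ descends and has level $1$. So we need only consider an ascending reaction $y\to y'$ with $h(y)\ge1$, and this is not an out-flow. Let $w_k=h(S_k)$ for every $k$. A complex $z$ with $|z_J|\le1$ has $h(z)=w\cdot z$. For any other complex, both numbers are at most $1$, and $h(z)=1$ implies $w\cdot z=1$. Hence $w\cdot y=h(y)<h(y')=w\cdot y'$. Choose a reaction $\tilde y\to\tilde y'$ that descends for $w$ and has $w\cdot\tilde y>w\cdot y$. Then $h(\tilde y)=w\cdot\tilde y>h(y)$, and $h(\tilde y')\le\max\{1,w\cdot\tilde y'\}<h(\tilde y)$.
\end{proof}

Every communicating class of a weakly reversible network is closed. So for the first class Theorem \ref{thm:disc} is the Positive Recurrence Conjecture of \cite{AK}, whose first proofs are those of \cite{CC,PDZL}.

\subsection{Sharpness}

The four examples of this subsection prove Theorem \ref{thm:sharp}.

\begin{example}[Order two, no flows]
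Consider
\[
2F\to E+F,\qquad 2E\to E+F,\qquad 2E\to B\to E+F\rightleftharpoons A+B .
\]
Every complex is a source. Given $w$, let $\mathcal T$ be the set of complexes maximizing $w\cdot y$. No reaction with source in $\mathcal T$ ascends. Suppose that none descends. Every complex has a path to $E+F$, so $E+F\in\mathcal T$. This is the midpoint of $2E$ and $2F$, so these lie in $\mathcal T$ too, and then so does every complex. Hence $w$ is orthogonal to all reactions. It follows that the network is strongly endotactic.

From the state $nA+E+F$, the only possible jump is to $(n+1)A+B$. The next jump leads either back to $nA+E+F$ or, with positive probability, to $(n+1)A+E+F$. So the chain started at $E+F$ visits only transient states and tends to infinity, whatever the rate constants. This proves (i).\hfill$\triangle$
\end{example}

The other examples use a standard supermartingale argument. For a function $V$ on the states of a network, let
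\[
V^\pm(x)=\sum_{y\to y'}\kappa_{y\to y'}\lambda_y(x)\big(V(x+y'-y)-V(x)\big)^\pm .
\]

\begin{lem}\label{lem:escape}
Suppose that the increments of $V$ along reactions are bounded, and that $V^+\ge2V^-$ wherever $V$ is sufficiently large. Then there is a $v>0$ such that, started in $\{V>v\}$, the chain has positive probability of never leaving this set. If in addition $V^+/V^{5/4}$ is bounded away from zero wherever $V$ is sufficiently large, then $v$ can be chosen so that the chain started in $\{V>v\}$ explodes with positive probability.
\end{lem}

\begin{proof}
Let $W=V^{-1/4}$ where $V>0$. An increment $\Delta V$ produces the increment $-\frac14V^{-5/4}(1+O(1/V))\Delta V$ in $W$. So for large $v$ we have $\A W\le-\frac1{16}V^{-5/4}V^+$ on $\{V>v\}$. Let $\tau$ be the time of the first jump out of this set, and let $\zeta$ be the explosion time. Dynkin's formula up to the $k$th jump, with $k\to\infty$, gives
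\[
v^{-1/4}\,\Prob_x(\tau<\infty)+\frac1{16}\,\E_x\int_0^{\tau\wedge\zeta}(V^{-5/4}V^+)(X_s)\,ds\le V(x)^{-1/4}<v^{-1/4}.
\]
Hence $\Prob_x(\tau=\infty)>0$. Under the further hypothesis we also get $\tau\wedge\zeta<\infty$ almost surely.
\end{proof}

In the examples below, $a,b,c$ denote the counts of $A,B,C$.

\begin{example}[Order three, all in-flows]\label{ex:three}
Consider
\[
C\rightleftharpoons A+B\to A+2B\to A\rightleftharpoons2C,\qquad
\emptyset\to A,\qquad B\rightleftharpoons\emptyset\rightleftharpoons C .
\]
In view of Example \ref{ex:run}, to see that this network is endotactic we need only examine $\emptyset\to A$, which ascends when $w_A>0$. If $w_C>0$, then $C\to\emptyset$ descends at a positive level, and otherwise $A\to2C$ does. The chain is irreducible on $\Zp^3$.

Give $C\to A+B$, $A+B\to A+2B$ and $A+2B\to A$ the rate constants $4$, $22$ and $110$, and give every other reaction the rate constant $1$. Let
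\[
V=20a+10c-\varphi(b),\qquad\varphi(b)=2b+3\cdot\one_{\{b=1\}},
\]
so that $\varphi$ takes the values $0,5,4,6,8,\dots$. The reactions $A\rightleftharpoons2C$ do not change $V$. We group the others as follows.
\begin{itemize}
\item $C\to A+B$ contributes at least $20c$ to $V^+$, and $C\to\emptyset$ contributes $10c$ to $V^-$.
\item The in-flows of $A$ and $C$ contribute $30$ to $V^+$. The two flows of $B$ contribute at most $7$ to $V^-$.
\item $A+B\to C$ contributes at most $11ab$ to $V^-$. If $b=1$, then $A+B\to A+2B$ contributes $22a$ to $V^+$. If $b\ge2$, it contributes $44ab$ to $V^-$, while $A+2B\to A$ contributes at least $110ab$ to $V^+$.
\end{itemize}
Thus $V^+\ge2V^-$ everywhere. By Lemma \ref{lem:escape} the chain can avoid the origin forever, so it is transient. This proves (ii).\hfill$\triangle$
\end{example}

\begin{example}[Order four, all flows]
Consider
\[
A\rightleftharpoons2A+B\to2A+2B\to2A,\qquad A\rightleftharpoons\emptyset\rightleftharpoons B .
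\]
This network is endotactic by the argument of Example \ref{ex:run}. Suppose that, for some $w$, no reaction of maximal level descends. If $2A+2B$ is a source of maximal level, then $w_B=0$, so $2A+B$ is one too. In any case, then, one of $\emptyset,A,B,2A+B$ has maximal level. These four complexes are joined by reversible reactions, so they all have the same level and $w=0$. Hence the network is strongly endotactic.

Give $A\to2A+B$, $2A+B\to2A+2B$, $2A+2B\to2A$ and $\emptyset\to A$ the rate constants $4$, $22$, $110$ and $2$, and give the other reactions the rate constant $1$. Let $V=10a-\varphi(b)$. The computation of Example \ref{ex:three} applies, with $a$ in place of $c$ in the first group, $20$ in place of $30$ in the second, and $a(a-1)$ in place of $a$ in the third. So $V^+\ge2V^-$, and the chain, which is irreducible, is transient. This proves (iii).\hfill$\triangle$
\end{example}

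\begin{example}[Explosion at order four]
Add all in-flows and out-flows to
\begin{gather*}
E+F+A+C\to E+F+2A,\qquad 2A\rightleftharpoons4C,\\
2E+2A\rightleftharpoons2E+A+C,\qquad 2F+2A\rightleftharpoons2F+A+C .
\end{gather*}
The only irreversible reaction ascends when $w_A>w_C$. In that case, if $w_E\ge w_F$, the reaction $2E+2A\to2E+A+C$ descends and has a strictly higher level, and the case $w_F\ge w_E$ is symmetric. So the network is endotactic.

Fix any rate constants, and start with one molecule each of $E$ and $F$. Their counts stay fixed until an independent exponential time. Until then, $(a,c)$ evolves as the model of
\[
A+C\to2A,\qquad2A\rightleftharpoons4C,\qquad A\rightleftharpoons\emptyset\rightleftharpoons C .
\]
It suffices to show that this reduced model can explode. Put
\[
U=2a+c,\qquad M=U^{1/4},\qquad V=U-\tfrac14(M-a)^+-\tfrac14(M-c)^+ .
\]
The increments of $V$ are bounded. Let $U$ be large. Then $A+C\to2A$ raises $V$ by at least $1/2$, and $2A\rightleftharpoons4C$ preserves $U$ and $M$. The reaction $2A\to4C$ can lower $V$ only if $a<M+2$, and $4C\to2A$ can lower it only if $c<M+4$. In both cases the rate is $O(U)$, as is the total rate of the flows. Hence $V^-=O(U)$.

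If $c\le M-1$, then $2A\to4C$ raises $V$ by at least $1/4$, at a rate of order $U^2$. If $a\le M-1$, then $4C\to2A$ does so, at a rate of order $U^4$. Otherwise $ac$ is at least a constant times $U^{5/4}$. So in every case $V^+$ is at least a constant times $U^{5/4}$. Since $V\le U$, Lemma \ref{lem:escape} gives explosion with positive probability. This proves (iv).\hfill$\triangle$
\end{example}

\section{Discussion}\label{sec:disc}

We have found the orders at which the endotactic condition guarantees stochastic stability, with and without flows, and the least order at which it permits explosion. The failures have a common cause. The deterministic model computes the rate of a reaction that needs two scarce molecules as though they appeared independently, whereas in the chain they may always appear together or never meet. Flows supply descending reactions that are fast enough to hide this error, up to the orders found here. Beyond those orders, Definition \ref{def:disc} takes the error into account directly.

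Two questions remain. First, Theorem \ref{thm:disc} concerns closed components only. We do not know whether every discretely endotactic network reaches them in finite mean time. Second, the endotactic condition is sufficient in Theorem \ref{thm:out} but not necessary. The proof tests the forward equation against a single family of exponentials, whose slopes are the logarithmic sizes of the species. Other increasing functions of those sizes may give further criteria, and could connect the present results with those based on linear Lyapunov functions.

\end{document}
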